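\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[subsection]
\newtheorem{thm}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[fact]{Definition}
\newtheorem{rmk}[fact]{Remark}
\numberwithin{equation}{section}

\newcommand\RV{\mathrm{RV}}
\newcommand\VF{\mathrm{VF}}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\fL{\mathfrak L}
\newcommand\fm{\mathfrak m}
\newcommand\sfC{\mathsf C}
\newcommand\I{\mathrm I}
\newcommand\one{\mathbf 1}
\newcommand\Isp{I_{\mathrm{sp}}}
\newcommand\bx[1]{\langle #1\rangle}
\DeclareMathOperator\rv{rv}
\DeclareMathOperator\sn{sn}
\DeclareMathOperator\Kp{K_+}
\DeclareMathOperator\dcl{dcl}
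\DeclareMathOperator\acl{acl}

\title[The Hrushovski-Kazhdan isomorphism with sections]{A short proof of the Hrushovski-Kazhdan isomorphism for Hensel-minimal fields with sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pig\'e has shown that, in henselian valued fields of residue characteristic zero with an angular component and a section of $\RV$, the Grothendieck semiring of definable sets is the coarse semiring of $\RV$ modulo one relation. He derives this from an axiomatic theorem on expansions of 1-h-minimal theories. We give a short proof of both statements, which uses no earlier integration theory and only two one-variable consequences of Hensel minimality. Invariance under a definable bijection is obtained by integrating its graph in two orders, and so rests on a single computation in the plane.
\end{abstract}

\maketitle
\tableofcontents

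\section{Introduction}

The motivic integration of Hrushovski and Kazhdan \cite{HK06} classifies the definable sets of an algebraically closed valued field $\VF$ of residue characteristic $0$ by means of the leading term sort $\RV=\VF^\times/(1+\fm)\cup\{0\}$. It makes two assertions: every definable set is in definable bijection with the lift of a set in $\RV$, and all relations between such lifts follow from the fact that $1+\fm$ is a translate of $\fm$. The first is a form of cell decomposition, and most of the work goes into the second. Yin \cite{Yin13} extended the theory to algebraically closed fields with a section, and Stout and Vermeulen \cite{SV25} extended it to the 1-h-minimal fields of Cluckers, Halupczok and Rideau-Kikuchi \cite{CHR22}. Pig\'e \cite{Pig26} recently combined the two extensions. This article gives a short proof of his isomorphism theorem.

\subsection{The isomorphism for fields with a section}\label{ssec_statement}
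Let $\cL$ be the language of valued fields with sorts $\VF$ and $\RV$ and with any additional structure on $\RV$. The main example is the Denef-Pas language, where this structure is an angular component. Let $\cT$ be an $\cL$-theory of nontrivially valued henselian fields of residue characteristic $0$, the valuation $|\cdot|$ being written multiplicatively. Put $\cL'=\cL\cup\{\sn\}$. The theory $\cT'$ says in addition that $\sn:\RV^\times\to\VF^\times$ is a multiplicative section of $\rv$, and that $\sn(\xi+\eta)=\sn(\xi)+\sn(\eta)$ whenever $|\xi|=|\eta|$ and $\eta\neq-\xi$. Consider the following categories, in which the isomorphisms are the bijections definable without parameters in the given language:
\begin{enumerate}
\item $\VF[\cdot]$ consists of the $\cL'(\emptyset)$-definable sets $X\subset\VF^n\times\RV^m$, for all $n,m$;
\item $\RV[d,\cdot]$ consists of the $\cL(\emptyset)$-definable sets $R\subset(\RV^\times)^d\times\RV^m$, for all $m$.
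\end{enumerate}
We write $\Kp$ for the set of isomorphism classes under disjoint union, and $[R]_d$ for a class in degree $d$. Cartesian product makes $\Kp\VF[\cdot]$ and $\Kp\RV[*,\cdot]=\bigoplus_d\Kp\RV[d,\cdot]$ into semirings. The lift of $R$ is $\fL R=\{(x,\zeta)\in\VF^d\times\RV^m:(\rv(x),\zeta)\in R\}$, and $\Isp$ is the semiring congruence generated by
\begin{equation}\label{eq_isp}
[1]_1\sim[\RV^\times_{<1}]_1+[1]_0\,.
\end{equation}

\begin{thmintro}[{\cite[Theorem 1]{Pig26}}]\label{thm_section}
The rule $\int[\fL R]=[R]$ defines an isomorphism of semirings
\[\int:\Kp\VF[\cdot]\to\Kp\RV[*,\cdot]/\Isp\,.\]
\end{thmintro}

We also prove the axiomatic form of this theorem, whose terms are recalled in Section~\ref{ssec_axioms}.

\begin{thmintro}[{\cite[Section 2.4]{Pig26}}]\label{thm_general}
Let $\cT'$ be an expansion of a 1-h-minimal theory which has $\RV$-partitions and is refined. The rule $\int[\fL R]=[R]$ defines surjective morphisms
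\[\int:\Kp\VF_{\cT'}\to\Kp\RV_{\cT'}[*]/\Isp\qquad\text{and}\qquad\int:\Kp\VF_{\cT'}[d]\to\Kp\RV_{\cT'}[\leq d]/\Isp\quad(d\in\mathbb N)\]
of semirings and of semigroups respectively. They are isomorphisms if $\cT'$ has the bijection lifting property.
\end{thmintro}

The variant with volume forms and the comparison with Cluckers-Loeser integration are separate theorems of \cite{Pig26}, and are not treated here.

\subsection{Change of variables from Fubini}
The difficulty is to show that the integral is invariant under definable bijections in several variables. The proof in \cite{Pig26} passes through a family of mixed $\VF$-$\RV$ categories and then quotes this invariance from \cite[Lemma 5.5.15]{SV25}, where it is obtained from a Fubini theorem and a reduction to relatively unary maps.

Our proof needs only Fubini in two variables. Once the order of integration is irrelevant, the graph of a bijection $X\to X'$ has the same integral as $X$ and as $X'$, because a point has integral $1$. To apply this we must be able to sum freely over $\RV$-variables, which the finiteness condition in the categories of Theorem~\ref{thm_general} forbids. We therefore integrate in a semiring with no finiteness condition, whose isomorphisms are required to lift to $\VF$. In the presence of a section, this is already the semiring of Theorem~\ref{thm_section}. In general, the finiteness condition can be read off from the lift (Proposition~\ref{prop_finite}), so it is restored at the end for all intermediate objects at once.

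Several ingredients are borrowed. The graph argument is the one used by van den Dries for the o-minimal Euler characteristic \cite[Chapter 4]{vdD98}, and Cluckers and Loeser also construct their direct images through graphs \cite{CL08}. The case distinction in the plane goes back to their bicells and has counterparts in \cite{HK06}. Splitting balls at barycentres is a device of \cite{CL08,SV25,Pig26}, and balls without definable points are used throughout \cite{HK06}. Taking liftable bijections as morphisms is suggested in the introduction of \cite{Pig26}. The verification of the axioms adapts arguments of \cite{Pig26} and \cite{Yin13}. The only results we use without proof are Facts~\ref{fact_hmin} and~\ref{fact_hens}.

\subsection{Structure of the article}
Section~\ref{sec_axiomatic} constructs the integral from the axioms and proves Theorem~\ref{thm_general}. Section~\ref{sec_example} checks the axioms for henselian fields with a section and proves Theorem~\ref{thm_section}. Section~\ref{ssec_finite} is not needed for that theorem.

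\section{Motivic integration in the axiomatic setting}\label{sec_axiomatic}

Let $\cT$ be a 1-h-minimal theory of nontrivially valued fields of residue characteristic $0$, in a language $\cL$ with sorts $\VF$ and $\RV$, and let $\cT'$ be an expansion of $\cT$ to a language $\cL'$. ``Definable'' means $\cL'(A)$-definable, where $A\subset\VF\cup\RV$ is the current set of parameters. Parameter sets are tacitly replaced by their definable closures, and $\dcl$ and $\acl$ refer to $\cL'$.

We use compactness in the usual way: if for every $z$ in a definable set there are $Az$-definable data with some first-order property, then they can be chosen uniformly in $z$, after a finite partition. The same argument glues data over the completions of $\cT'$. So we assume that $\cT'$ is complete, and work in a large saturated model.

\subsection{Definitions and axioms}\label{ssec_axioms}
A map $c$ from an open ball $B$ to $\VF$ is a \emph{similarity} of ratio $\delta\in\RV^\times$ if $c(B)$ is an open ball and $\rv(c(x)-c(x'))=\delta\rv(x-x')$ for all $x,x'\in B$. Such a map is injective and multiplies the radius by $|\delta|$.

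\begin{fact}[{\cite[Corollary 2.6.6, Lemma 2.8.5, Corollary 3.1.6]{CHR22}}]\label{fact_hmin}
Let $X\subset\VF\times\RV^k$ and $c:\VF\to\VF$ be $\cL(A)$-definable. There is a finite $\cL(A\cap\VF)$-definable set $C\subset\VF$ such that, on every open ball disjoint from $C$:
\begin{enumerate}
\item the fibre $X_x\subset\RV^k$ does not depend on $x$;
\item the map $c$ is constant or a similarity.
\end{enumerate}
\end{fact}

\begin{dfn}
A definable set $Y\subset\VF^l$ \emph{maps into $\RV$} if it has a definable injection into some $\RV^k$. The theory $\cT'$ \emph{has $\RV$-partitions} if, over any $A$, every definable $X\subset\VF^n\times\RV^m$ admits a definable map to such a set $Y$ whose fibre over each $y$ is $\cL(Ay)$-definable.
\end{dfn}

\begin{dfn}
A \emph{cell} over $A$ is a set $a+\rv^{-1}(\xi)$ with $a\in\VF$ and $\xi\in\RV$ definable. It is a point if $\xi=0$, and otherwise an open ball of radius $|\xi|$. A \emph{cell partition} of $D\subset\VF$ is a definable map $D\to\RV^k$ whose nonempty fibres $B_\sigma$ are cells over $A\sigma$. We identify two cell partitions having the same cells. The \emph{elementary} partition of $\VF$ is the one given by $\rv$.

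To \emph{split} a cell $B$ at $b\in B$ is to replace it by the fibres of $\rv(x-b)$ on $B$. A \emph{splitting} of a cell partition splits $B_\sigma$ at $b(\sigma)$ for all $\sigma$ in the domain of a definable map $b$; the result is again a cell partition. A \emph{finite refinement} is the result of finitely many splittings. The theory $\cT'$ is \emph{refined} if, over any $A$, any two cell partitions of the same set have a common finite refinement.
\end{dfn}

In \cite{Pig26} the last condition is imposed on partitions into points and open balls indexed in $\RV$. Our cell partitions are of this kind, so a theory that is refined in that sense is refined in ours.

\begin{dfn}
The objects of $\VF_{\cT'}[d]$ are the $\emptyset$-definable sets $X\subset\VF^d\times Y\times\RV^m$, where $Y$ maps into $\RV$ over $\emptyset$, whose projection to $\VF^d\times Y$ has finite fibres. The objects of $\RV_{\cT'}[d]$ are defined in the same way, with $(\RV^\times)^d$ in place of $\VF^d$. Isomorphisms are $\emptyset$-definable bijections. The category $\VF_{\cT'}$ is the union of the $\VF_{\cT'}[d]$, and $\RV_{\cT'}[\leq d]$ and $\RV_{\cT'}[*]$ are the direct sums of the $\RV_{\cT'}[e]$ over $e\leq d$ and over all $e$. The lift $\fL$ takes the preimage under $\rv$ in the first $d$ coordinates. The congruence $\Isp$ is generated by \eqref{eq_isp}, and is restricted to $\Kp\RV_{\cT'}[\leq d]$.

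The theory $\cT'$ has the \emph{bijection lifting property} if every isomorphism $R\to S$ in $\RV_{\cT'}[*]$ lifts to a $\emptyset$-definable bijection $\fL R\to\fL S$.
\end{dfn}

Pig\'e also asks that the projection of an object to $Y$ be an $\RV$-partition. Passing to the graph of an $\RV$-partition achieves this, so the isomorphism classes are the same. He also asks for the lifting property over parameters in $\VF$, which we do not need.

For the rest of Section~\ref{sec_axiomatic}, $\cT'$ has $\RV$-partitions and is refined.

\subsection{Cell partitions}
If $D\subset\VF$ is the disjoint union of a definable family $(D_t)_{t\in\RV^k}$, then cell partitions of the $D_t$ over $At$, chosen uniformly, form a cell partition of $D$. We use this repeatedly.

\begin{lem}\label{lem_bary}
Let $(B_\sigma)$ be a cell partition and $(C_\sigma)$ a definable family of finite subsets of $\VF$. There is a finite refinement in which no ball contained in $B_\sigma$ meets $C_\sigma$.
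\end{lem}
\begin{proof}
Suppose that a ball $B\subset B_\sigma$ of the current partition contains $n\geq1$ points of $C_\sigma$. Their barycentre $b$ lies in every ball containing them, because $|n|=1$. Split $B$ at $b$. No new ball contains $b$, so each contains fewer than $n$ points of $C_\sigma$. Do this for all such $B$ at once, and repeat. The process stops because the size of $C_\sigma$ is bounded, by compactness.
\end{proof}

\begin{lem}\label{lem_cells}
Every definable $D\subset\VF$ has a cell partition. Given a definable map $c:D\to\VF$, it can be chosen so that $c$ is constant or a similarity on each cell.
\end{lem}
\begin{proof}
Take an $\RV$-partition of the graph of $c$ (with $c=0$ if no map is given). Its fibres are indexed in $\RV$, so we may treat them separately and assume that $D$ and $c$ are $\cL(A)$-definable. Extend $c$ by zero and let $C$ be given by Fact~\ref{fact_hmin} for $D$ and $c$. By Lemma~\ref{lem_bary}, the elementary partition has a finite refinement whose balls avoid $C$. Keep the cells that meet $D$.
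\end{proof}

\begin{lem}\label{lem_nopoint}
If a cell $B$ has no definable point, then every definable map $B\to\RV^k$ is constant. In particular, all points of $B$ have the same type over $A$.
\end{lem}
\begin{proof}
Partition the fibres of the map into cells. The resulting partition of $B$ has a common finite refinement with the partition $\{B\}$. But $\{B\}$ cannot be split, so there is only one cell.
\end{proof}

\subsection{The semiring of frames}

\begin{dfn}
A \emph{frame} is a definable set $R\subset\RV^d\times\RV^m$, the integer $d$ being part of the data. The \emph{degree} of a point $(\xi,\zeta)\in R$ is the number of nonzero coordinates of $\xi$, and
\[\fL R=\{(x,\zeta)\in\VF^d\times\RV^m:(\rv(x),\zeta)\in R\}\,.\]
An \emph{isomorphism} of frames is a definable bijection $R\to S$ which preserves degrees and lifts to a definable bijection $\fL R\to\fL S$. Isomorphism classes form a semiring under disjoint union (after padding with zeros) and product. Let $\sfC_A$ be its quotient by the congruence identifying the frames $\{1\}$ and $\RV_{<1}=\{\xi\in\RV:|\xi|<1\}$, both with $d=1$ and $m=0$.
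\end{dfn}

Thus $[R]=[S]$ in $\sfC_A$ if and only if $R$ and $S$ are joined by a finite chain of \emph{moves}, a move being an isomorphism or an exchange
\begin{equation}\label{eq_move}
U\sqcup(W\times\{1\})\longleftrightarrow U\sqcup(W\times\RV_{<1})\,.
\end{equation}
A move does not change the lift up to definable bijection, since $\fL\{1\}=1+\fm$ and $\fL\RV_{<1}=\fm$.

For a definable $\xi\in\RV^d$, let $\bx\xi$ be the class of the frame $\{\xi\}$ with $m=0$. Then $\bx0=1$ and $\bx{\xi,\eta}=\bx\xi\bx\eta$. For tuples $\xi,\xi'$ of the same degree,
\begin{equation}\label{eq_box}
\bx\xi=\bx{\xi'}\quad\text{if there is a definable bijection }\rv^{-1}(\xi)\to\rv^{-1}(\xi')\,.
\end{equation}

A \emph{constructible function} on a definable set $Z$ is an assignment $z\mapsto F(z)=[R_z]\in\sfC_{Az}$, where $(R_z)$ is a definable family of frames. The natural maps $\sfC_A\to\sfC_{Az}$ are left implicit. If two families give the same function, then by compactness $Z$ can be cut into finitely many definable pieces, over each of which they are joined by a chain of definable families of moves.

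For $Z\subset\RV^k$, define $\sum_{z\in Z}F(z)\in\sfC_A$ as the class of the frame $\{(\xi,(\zeta,z)):(\xi,\zeta)\in R_z\}$. It depends only on $F$, because the union of a definable family of moves is a move. Hence \emph{an equality of sums may be checked term by term, with the index added to the parameters}. Sums are $\sfC_A$-linear and may be reindexed and regrouped along definable maps, and $[R]=\sum_{(\xi,\zeta)\in R}\bx\xi$; these identities already hold up to isomorphism of frames.

\subsection{Integration in dimension \texorpdfstring{$1$}{1}}
For a cell $B=a+\rv^{-1}(\xi)$, put $\I(B)=\bx\xi$. By \eqref{eq_box}, this depends only on $B$.

\begin{lem}\label{lem_dim1}
For a definable $D\subset\VF$, the sum $\I(D)=\sum_\sigma\I(B_\sigma)$ is the same for all cell partitions $(B_\sigma)$ of $D$. If $D$ is the disjoint union of a definable family $(D_t)_{t\in\RV^k}$, then $\I(D)=\sum_t\I(D_t)$.
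\end{lem}
\begin{proof}
Since $\cT'$ is refined, it suffices to see that a splitting preserves the sum. Arguing term by term, consider a ball $a+\rv^{-1}(\xi)$ split at a definable point $b$ into the cells $b+\rv^{-1}(\eta)$, $|\eta|<|\xi|$. As $\rv(b-a)=\xi$, multiplication by $b-a$ gives the outer equalities in
\[\bx\xi=\bx1=\sum_{|\eta|<1}\bx\eta=\sum_{|\eta|<|\xi|}\bx\eta\,.\]
For the second assertion, assemble cell partitions of the $D_t$.
\end{proof}

Cell partitions can be chosen uniformly, so $z\mapsto\I(D_z)$ is constructible for any definable family $(D_z)$.

\begin{lem}\label{lem_integral}
Let $F(x)=[R_x]$ be a constructible function on $\VF$, and put $D_r=\{x:r\in R_x\}$. Then
\[\int F(x)\,dx:=\sum_{r=(\xi,\zeta)}\bx\xi\,\I(D_r)\]
depends only on $F$. This integral is $\sfC_A$-linear, commutes with sums over $\RV$-variables, and sends $\one_D$ to $\I(D)$. It takes constructible functions on $Z\times\VF$ to constructible functions on $Z$.
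\end{lem}
\begin{proof}
Regard the expression first as depending on the family $(R_x)$. The listed properties then follow by regrouping the sum, and by Lemma~\ref{lem_dim1} the expression is additive when $\VF$ is cut into finitely many pieces. It remains to show that it is unchanged by a definable family of moves. For the exchange \eqref{eq_move}, this follows from linearity.

Consider a family of isomorphisms $h_x:R_x\to S_x$. For $r=(\xi,\zeta)$ and $s=(\xi',\zeta')$, let $D_{r,s}=\{x\in D_r:h_x(r)=s\}$. By Lemma~\ref{lem_dim1}, the expressions attached to $(R_x)$ and $(S_x)$ are
\[\sum_{r,s}\bx\xi\,\I(D_{r,s})\qquad\text{and}\qquad\sum_{r,s}\bx{\xi'}\,\I(D_{r,s})\,.\]
Partition $D_{r,s}$ into cells. For each cell $B$, the lifts of the $h_x$ give a definable bijection $B\times\rv^{-1}(\xi)\to B\times\rv^{-1}(\xi')$. So $\bx\xi\I(B)=\bx{\xi'}\I(B)$ by \eqref{eq_box}, and the sums agree term by term.
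\end{proof}

\subsection{Integration in higher dimension}

\begin{prop}\label{prop_fubini}
Every constructible function $F$ on $\VF^2$ satisfies $\iint F\,dy\,dx=\iint F\,dx\,dy$.
\end{prop}
\begin{proof}
Both sides are linear and commute with sums over $\RV$-variables. We may therefore assume that $F=\one_X$, and we may cut $X$ into pieces indexed in $\RV$. Choosing cell partitions of the fibres $X_x$ uniformly in $x$, we reduce to
\[X=\{(x,y):x\in B,\ \rv(y-c(x))=\eta\}\]
with $B$, $c$ and $\eta$ definable. By Lemma~\ref{lem_cells} we may assume that $B=a+\rv^{-1}(\xi)$ is a cell, on which $c$ is constant or a similarity of ratio $\delta$. If $X$ is a product $B\times E$, both sides equal $\I(B)\I(E)$. This settles the case where $c$ is constant, so let $c$ be a similarity.

We may also assume that the ball $c(B)$ is a cell $a'+\rv^{-1}(\xi')$. Indeed, if $B$ has no definable point, apply Lemma~\ref{lem_nopoint} to the composite of $c$ with a cell partition of $c(B)$: that partition has a single cell. If $B$ has a definable point $b$, split $B$ at $b$: the map $c$ sends each piece $b+\rv^{-1}(\theta)$ onto the cell $c(b)+\rv^{-1}(\delta\theta)$.

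If $|\eta|\geq|\delta\xi|$, then $|c(x)-c(x')|<|\eta|$ on $B$. So $X_x$ does not depend on $x\in B$, and $X$ is a product.

If $|\eta|<|\delta\xi|$, then $y\in c(B)$ for all $(x,y)\in X$. For $x\in B$ and $y\in c(B)$ we have $\rv(y-c(x))=-\delta\rv(x-c^{-1}(y))$. Hence
\[X=\{(x,y):y\in c(B),\ \rv(x-c^{-1}(y))=-\eta/\delta\}\,,\]
the condition $x\in B$ being automatic because $|\eta/\delta|<|\xi|$. The two descriptions of $X$ show that the two iterated integrals are $\bx{\xi,\eta}$ and $\bx{\xi',-\eta/\delta}$. They also put $X$ in definable bijection with both $\rv^{-1}(\xi,\eta)$ and $\rv^{-1}(\xi',-\eta/\delta)$. The degrees agree, so \eqref{eq_box} concludes the proof.
\end{proof}

\begin{thm}\label{thm_frames}
\leavevmode
\begin{enumerate}
\item Every definable $X\subset\VF^n\times\RV^m$ is in definable bijection with the lift of a frame $R\subset\RV^n\times\RV^{m'}$.
\item For frames $R$ and $S$, there is a definable bijection $\fL R\to\fL S$ if and only if $[R]=[S]$ in $\sfC_A$.
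\end{enumerate}
\end{thm}
\begin{proof}
(1) For $n=0$, take $R=X$. Otherwise let $x$ be the first coordinate. By induction, the fibres $X_x$ are uniformly in bijection with the lifts of frames $R_x$. So $X$ is in definable bijection with the disjoint union of the sets $D_r\times\rv^{-1}(\xi)$, where $r=(\xi,\zeta)$ and $D_r=\{x:r\in R_x\}$. Partition each $D_r$ into cells $a_{r,\sigma}+\rv^{-1}(\eta_{r,\sigma})$ and subtract $a_{r,\sigma}$. The result is the lift of the frame formed by the points $((\eta_{r,\sigma},\xi),(\sigma,\zeta))$.

(2) We have seen that moves preserve the lift. For the converse, given $X\subset\VF^n\times\RV^m$, define $\I(X)\in\sfC_A$ by integrating $\one_X$ over each $\VF$-variable and summing over each $\RV$-variable. Any two consecutive operations commute, by Lemma~\ref{lem_integral} and Proposition~\ref{prop_fubini} applied with the remaining variables as parameters. So the order is irrelevant. A definable point has $\I=1$.

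Let $G$ be the graph of a definable bijection $X\to X'$. Eliminating the variables of $X'$ first turns $\one_G$ into $\one_X$, and eliminating those of $X$ first turns it into $\one_{X'}$. Thus
\[\I(X)=\I(G)=\I(X')\,.\]
Finally $\one_{\fL R}(x,\zeta)=\sum_\xi\one_R(\xi,\zeta)\prod_i\one_{\rv^{-1}(\xi_i)}(x_i)$, so that $\I(\fL R)=\sum_{(\xi,\zeta)\in R}\bx\xi=[R]$.
\end{proof}

\subsection{The finiteness condition}\label{ssec_finite}
Here $A=\emptyset$. An object of $\RV_{\cT'}[*]$ gives a frame with the same lift, once $Y$ is replaced by its image in $\RV^k$. This construction respects sums and products, and objects with isomorphic frames have the same class in $\Kp\RV_{\cT'}[*]$. We need to recognise the frames that arise in this way.

\begin{lem}\label{lem_acl}
Let $a,x$ be tuples in $\VF$ and $r$ a tuple in $\RV$, with $a\in\dcl(x,r)$. Then $a\in\acl(x,y)$ for some $y\in\dcl(x,r)$ lying in a set that maps into $\RV$ over $\emptyset$.
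\end{lem}
\begin{proof}
Write $a=g(x,r)$ with $g$ a $\emptyset$-definable map, and let $y$ be the value at $(x,r,a)$ of an $\RV$-partition of the graph of $g$. Then $a$ is $\cL$-definable over $\dcl(\emptyset),x,y,r$. Apply Fact~\ref{fact_hmin}(1) to the singleton of a coordinate of $a$. The resulting finite set is definable over $(x,y)$, and it contains that coordinate because balls are infinite.
\end{proof}

\begin{prop}\label{prop_finite}
Let $R\subset\RV^d\times\RV^m$ be a frame such that $\fL R$ has a definable finite-to-one map to some $\VF^n$. Then $R$ is isomorphic to the frame of an object of $\RV_{\cT'}[\leq d]$.
\end{prop}
\begin{proof}
Write $V(b)=\dcl(b)\cap\VF$ and fix $r=(\xi,\zeta)\in R$. We show by descending induction on $i\leq d$ that
\begin{equation}\label{eq_acl}
r\in\acl\bigl(\xi,V(r,x_1,\dots,x_i)\bigr)\quad\text{whenever }\rv(x_j)=\xi_j\text{ for all }j\leq i\,.
\end{equation}
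For $i=d$ this follows from the hypothesis. Assume it for $i$, fix $x=(x_1,\dots,x_{i-1})$, and consider the cell $B=\rv^{-1}(\xi_i)$ over $(r,x)$. If $B$ has a point definable over $(r,x)$, take it as $x_i$; this gives \eqref{eq_acl} for $i-1$.

Otherwise pick any $u\in B$. By \eqref{eq_acl} and Lemma~\ref{lem_acl}, we have $r\in\acl(\xi,x,u,y)$ for some $y\in\dcl(r,x,u)$ lying in a set that maps into $\RV$. By Lemma~\ref{lem_nopoint}, $y$ does not depend on $u$, so $y\in\dcl(r,x)$. Let $\varphi(r',u)$, with further parameters $(\xi,x,y)$, be a formula with finitely many solutions $r'$, including $r$. All points of $B$ have the same type over $(r,x)$, so $r$ also satisfies
\[\forall u'\,\bigl(\rv(u')=\xi_i\rightarrow\varphi(r',u')\bigr)\,.\]
This formula over $(\xi,x,y)$ has finitely many solutions, which gives \eqref{eq_acl} for $i-1$.

The case $i=0$ and Lemma~\ref{lem_acl} give $r\in\acl(\xi,y)$ for some $y\in\dcl(r)$ lying in a set that maps into $\RV$. By compactness, $R$ is a finite disjoint union of definable pieces, each with a definable map $y$ to such a set for which $r\mapsto(\xi,y(r))$ has finite fibres. We may assume that the same coordinates of $\xi$ vanish throughout each piece. Deleting them and adjoining $y(r)$ turns the piece into an object of some $\RV_{\cT'}[e]$, $e\leq d$, with an isomorphic frame.
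\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
An object of $\VF_{\cT'}[d]$ has a finite-to-one map to a power of $\VF$, and is in definable bijection with a subset of some $\VF^d\times\RV^k$. By Theorem~\ref{thm_frames}(1) and Proposition~\ref{prop_finite}, it is isomorphic to $\fL R$ for an object $R$ of $\RV_{\cT'}[\leq d]$.

Now let $R,S$ be objects of $\RV_{\cT'}[*]$ with isomorphic lifts. By Theorem~\ref{thm_frames}(2), their frames are joined by a chain of moves. All frames in the chain have lifts isomorphic to $\fL R$. So in each exchange \eqref{eq_move}, both $\fL U$ and $\fL W$ embed definably in $\fL R$. By Proposition~\ref{prop_finite}, $U$ and $W$ come from objects of $\RV_{\cT'}[*]$, and the exchange is an instance of $\Isp$. Hence $([R],[S])\in\Isp$.

It follows that $\int[\fL R]=[R]$ defines surjective maps as in the statement. They are morphisms because $\fL$ respects disjoint unions and products. With the bijection lifting property, $\fL$ is defined on isomorphism classes. It identifies the two sides of \eqref{eq_isp}, and so induces an inverse to $\int$.
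\end{proof}

\section{Example: henselian fields with a section of \texorpdfstring{$\RV$}{RV}}\label{sec_example}

We return to the theories $\cT$ and $\cT'$ of Section~\ref{ssec_statement}. Put $\sn(0)=0$ and $\lambda=\sn\circ\rv$. For each nonzero value $\gamma$, the set $\{\xi\in\RV:|\xi|=\gamma\}\cup\{0\}$ is an additive group. The map $\sn$ is additive on it, by the axioms and because $\sn(-1)=-1$.

\begin{fact}[{\cite[Corollary 6.2.6, Theorem 4.1.19]{CHR22}; \cite{Bas91}, \cite[Proposition 4.3]{Fle11}}]\label{fact_hens}
The theory $\cT$ is 1-h-minimal. Every $\cL$-formula in $\VF$-variables $x$ and $\RV$-variables $\zeta$ is equivalent to a formula $\psi(\rv P_1(x),\dots,\rv P_k(x),\zeta)$, where $P_j\in\mathbb Z[x]$ and $\psi$ is an $\cL$-formula whose free variables are all in $\RV$.
\end{fact}

\subsection{Relative quantifier elimination}
A \emph{term} is a function of $x$ built from the integers and the coordinates by ring operations and $\lambda$. Any finite set of terms can be enlarged to a \emph{tower}, that is, a list $t_1,\dots,t_k$ in which
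\[t_j=P_j(x,\lambda t_1,\dots,\lambda t_{j-1})\]
for integer polynomials $P_j$. Call a condition on $(x,\zeta)$ \emph{simple} if it is equivalent to $\psi(\rv t_1(x),\dots,\rv t_k(x),\zeta)$ for a tower $(t_j)$ and a formula $\psi$ as in Fact~\ref{fact_hens}. Simple conditions are closed under boolean operations and under quantifiers over $\RV$.

The next lemma is an explicit form of the cancellation argument in \cite[Section 3.1]{Pig26}.

\begin{lem}\label{lem_linear}
For terms $a_1,\dots,a_N$, the graph of $(x,\omega)\mapsto\rv\bigl(\sum_i a_i(x)\sn(\omega_i)\bigr)$ is simple.
\end{lem}
\begin{proof}
We use induction on $N$, distinguishing cases by simple conditions. Put $\alpha_i=\rv(a_i)\omega_i$. If all $\alpha_i$ vanish, the value is $0$. Otherwise let $J$ be the set of indices at which $|\alpha_i|$ is maximal. If $\sum_{i\in J}\alpha_i\neq0$, this sum is the value. If it is $0$, then applying $\sn$ gives $\sum_{i\in J}\lambda(a_i)\sn(\omega_i)=0$. For $j=\min J$ we obtain
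\[\lambda(a_j)\sum_i a_i\sn(\omega_i)=\sum_{i\notin J}\lambda(a_j)a_i\sn(\omega_i)+\sum_{i\in J\setminus\{j\}}\bigl(\lambda(a_j)a_i-a_j\lambda(a_i)\bigr)\sn(\omega_i)\,.\]
The right side has $N-1$ summands, and $\rv\lambda(a_j)=\rv(a_j)\neq0$, so the induction hypothesis applies.
\end{proof}

\begin{prop}\label{prop_qe}
Every $\cL'$-formula is simple. In particular, every $\cL'(\emptyset)$-definable subset of $\RV^m$ is $\cL(\emptyset)$-definable.
\end{prop}
\begin{proof}
Call a condition \emph{flat} if it is equivalent to $\exists\theta\,\varphi(x,\sn(\theta),\theta,\zeta)$, with $\theta$ a tuple of $\RV$-variables and $\varphi$ an $\cL$-formula. A simple condition is flat: introduce the variables $\theta_j=\rv t_j(x)$. A flat condition is simple: by Fact~\ref{fact_hens}, $\varphi$ involves $x$ and $\sn(\theta)$ only through expressions $\rv P(x,\sn(\theta))$, and Lemma~\ref{lem_linear} applies to these, with the $\omega_i$ monomials in $\theta$.

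The $\cL$-formulas and the formula $u=\sn(\zeta)$ are flat. Flat conditions are closed under existential quantifiers of both sorts, and simple conditions under boolean operations. So every formula is simple. The last assertion holds because $\lambda$ fixes the integers, so a term without variables is an integer.
\end{proof}

\subsection{The axioms and the isomorphism}

\begin{prop}\label{prop_axioms}
The theory $\cT'$ has $\RV$-partitions and is refined.
\end{prop}
\begin{proof}
Write a definable set $X$ as $\psi(\rv t_1(x),\dots,\rv t_k(x),\zeta)$, where $\psi$ and the polynomials $P_j$ now have parameters in $A$. The map $(\lambda t_j)_j$ takes values in $\sn(\RV)^k$, which $\rv$ maps injectively into $\RV^k$. Its fibre in $X$ over $y$ is defined by $\psi(\rv(y),\zeta)$ and the equations $\rv P_j(x,y_1,\dots,y_{j-1})=\rv(y_j)$. So it is an $\RV$-partition.

Let $\cP,\cP'$ be cell partitions of $D\subset\VF$, and choose one tower $(t_j)$ serving for the graphs of both. We construct a finite refinement $\cQ$ of the elementary partition with every $\rv t_j$ constant on its cells. Suppose this has been achieved for $t_1,\dots,t_{j-1}$. On each cell $B_\sigma$, the term $t_j$ is then a polynomial with $A\sigma$-definable coefficients. By Fact~\ref{fact_hmin}(1), the $\rv$ of this polynomial is constant on the open balls avoiding a finite $A\sigma$-definable set, and Lemma~\ref{lem_bary} achieves it for $t_j$. At the end, every cell of $\cQ$ that meets $D$ lies in a cell of $\cP$ and in a cell of $\cP'$.

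Let $\cQ_0,\dots,\cQ_N=\cQ$ be the successive partitions of $\VF$, starting from $\cQ_0=\{\VF\}$, which is split at $0$. The nonempty intersections of a cell of $\cP$ with a member of $\cQ_i$ form a cell partition $\cP_i$ of $D$, since two balls are nested or disjoint. Suppose that $B'\in\cQ_i$ is split at $b$, and consider a cell $B\cap B'$ of $\cP_i$. If it contains $b$, it is split at $b$. If not, $\rv(x-b)$ is constant on it and it is unchanged. So $\cP_{i+1}$ is a splitting of $\cP_i$, and $\cP_N=\cQ|_D$ is a finite refinement of $\cP_0=\cP$. The same holds for $\cP'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_section}]
By Proposition~\ref{prop_qe}, frames over $\emptyset$ and the definable bijections between them are $\cL(\emptyset)$-definable. Sorting the points of a frame by the vanishing coordinates of $\xi$, and deleting these coordinates, turns it into a sum of objects of the categories $\RV[d,\cdot]$. Conversely, these objects are frames. Every definable bijection $(\xi,\zeta)\mapsto(\xi',\zeta')$ between two objects of $\RV[d,\cdot]$ lifts, by
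\[(x,\zeta)\mapsto\bigl((x_i\sn(\xi'_i/\xi_i))_{i\leq d},\zeta'\bigr)\,,\qquad\xi=\rv(x)\,.\]
Hence $\sfC_\emptyset=\Kp\RV[*,\cdot]/\Isp$. By Proposition~\ref{prop_axioms}, Theorem~\ref{thm_frames} applies. It says that $\fL$ induces a bijection $\sfC_\emptyset\to\Kp\VF[\cdot]$. This bijection respects sums and products, and $\int$ is its inverse.
\end{proof}

\begin{rmk}
Let $\cT'=\cT$ be any 1-h-minimal theory. Constant maps are $\RV$-partitions. The theory is refined by the proof of Proposition~\ref{prop_axioms}, with the induction along the tower replaced by one application of Fact~\ref{fact_hmin}(1) and Lemma~\ref{lem_bary}. So Theorem~\ref{thm_general} also gives the integration morphism without volume forms of \cite{SV25}.
\end{rmk}

\end{document}
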